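# Automorphisms and real structures of flag supermanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Lie superalgebra of holomorphic vector fields on every flag supermanifold $G/P$ of every classical simple Lie superalgebra $\mathfrak g$, including the strange and exceptional ones. Outside an explicit list, every vector field is a derivation of $\mathfrak g$, and the automorphisms and real structures of $G/P$ are exactly those of $\mathfrak g$ that preserve the conjugacy class of the parabolic subalgebra. This is the super analogue of the theorem of Onishchik, Tits and Demazure.

## 1. Introduction

### 1.1. The problem and previous results

By a theorem of Onishchik, Tits and Demazure, every holomorphic vector field on a flag manifold of a simple complex Lie group comes from its Lie algebra, apart from three kinds of exceptions [A, D]. The corresponding problem for Manin's flag supermanifolds [M] has been studied one series at a time. The best previous results known to me are the following.

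* For $GL(m|n)$, the vector fields on super-Grassmannians were found by Onishchik, Serov and Bunegina (see [OS1] and the summary in [V1]). Vishnyakova [V1] treated longer flags, under restrictions on the flag type.
* For $Q(n)$, the vector fields were found by Onishchik [O3] and Vishnyakova [V2].
* For the orthosymplectic and periplectic series, only flags containing a maximal isotropic subspace were treated, under further restrictions [OS2, OS3, V3, V4]. The other cases are recorded as open in [V3], even for Grassmannians.
* For $G(3)$, $F(4)$ and $D(2,1;a)$, the local symmetries of invariant geometric structures on $G/P$ are known [KL, EKT]. As noted in [KL], the global vector fields had not been computed.
* Vishnyakova and Borovoi [VB] found the full automorphism group and the real structures of the Grassmannians of $Q(n)$.

We determine the vector fields for all these supergroups and all parabolic subgroups.

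### 1.2. Notation

We work with complex-analytic supermanifolds. Let $G$ be one of the following connected supergroups:

* $GL(m|n)$, with $m,n\ge1$ and $m+n\ge3$;
* $SOSp(M|2n)$, with $M,n\ge 1$ and $(M,n)\ne(2,1)$;
* $Q(n)$ or the periplectic supergroup $Pe(n)$, with $n\ge3$;
* $G(3)$, $F(4)$, or $D(2,1;a)$ with Lie superalgebra different from $\mathfrak{osp}(4|2)$.

Put $\tilde{\mathfrak g}=\operatorname{Lie}G/\text{centre}$ and $\mathfrak g=[\tilde{\mathfrak g},\tilde{\mathfrak g}]$. These $\mathfrak g$ are all the classical simple Lie superalgebras with nonzero odd part.

Let $T$ be a maximal torus of the underlying group $G_0$, let $\mathfrak t$ be the image of its Lie algebra in $\tilde{\mathfrak g}$, and let $\Delta$ be the set of roots of $T$. Fix a real linear form $d$ on weights that is not identically zero on $\Delta$. The weight spaces with $d\le0$ span subalgebras $\mathfrak p\subset\mathfrak g$ and $\tilde{\mathfrak p}\subset\tilde{\mathfrak g}$, and define a connected subgroup $P\subset G$. Those with $d>0$ span a subalgebra $\mathfrak n$.

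The **flag supermanifold** is $X=G/P$. We write $o$ for its base point, $X_0$ for its underlying manifold, and $\mathfrak v=\mathfrak v(X)\supset\tilde{\mathfrak g}$ for its finite-dimensional Lie superalgebra of vector fields. As in [VB], the automorphism supergroup is the Harish-Chandra pair $(\operatorname{Aut}X,\mathfrak v)$.

The weights of the standard module $V$ are denoted as follows.

* For $GL(m|n)$ they are $\epsilon_1,\dots,\epsilon_m,\delta_1,\dots,\delta_n$.
* For $SOSp(M|2n)$ they are $\pm\epsilon_i$ ($i\le M/2$), $\pm\delta_j$ ($j\le n$), and $0$ if $M$ is odd.
* For $Pe(n)$ they are $\pm\epsilon_i$. Here $\mathfrak g=\mathfrak{spe}(n)=\mathfrak{sl}_n\oplus S^2\mathbb C^n\oplus\Lambda^2(\mathbb C^n)^*$. The roots are $\epsilon_i-\epsilon_j$ and $\pm(\epsilon_i+\epsilon_j)$ for $i\ne j$, and $2\epsilon_i$. We write $d_i=d(\epsilon_i)$.

After applying an automorphism, we assume that the sequences $d(\epsilon_i)$ and $d(\delta_j)$ are non-increasing, and non-negative for $SOSp$.

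For $GL$, $SOSp(2|2n)$ and $Pe$ there is a $T$-stable grading $\mathfrak g=\mathfrak g^{-1}\oplus\mathfrak g_{\bar0}\oplus\mathfrak g^1$, defined by an element $z\in\mathfrak t$. We choose its sign as convenient. Finally, $\Lambda(N)=\Lambda(\xi_1,\dots,\xi_N)$ and $W(N)=\operatorname{Der}\Lambda(N)$.

### 1.3. The list of exceptions

Each condition below means that $P$ is defined by some $d$ satisfying it. For $GL$, conditions are taken up to duality and exchange of $\epsilon$ with $\delta$. **Each type excludes the earlier types.**

**(E1) Products with a superpoint.** Here $\mathfrak p\cap\mathfrak g^{-1}=0$ for one choice of sign. Explicitly:

* $GL(m|n)$ with $d(\delta_n)>d(\epsilon_1)$;
* $SOSp(2|2n)$ with $d(\epsilon_1)>d(\delta_1)$;
* $Pe(n)$ with $d_n>0$ or $d_1+d_2<0$.

**(E2) Flag supermanifolds of a larger classical supergroup.**

* $SOSp(M|2n)$ with $d(\delta_1)=1$ and all other $d(\epsilon_i),d(\delta_j)$ zero. Then $X=\mathbb P^{2n-1|M}$.
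* $SOSp(2m+1|2n)$ with all $d(\epsilon_i)=d(\delta_j)=1$. Then $X$ is a connected maximal isotropic Grassmannian of $SOSp(2m+2|2n)$.
* $Pe(n)$ with $d=(1,0,\dots,0)$. Then $X=\mathbb P^{n-1|n}$.
* $GL(2|1)$ with $d(\epsilon_1)>d(\delta_1)>d(\epsilon_2)$. Then $X=\mathbb P^{1|2}$.
* $Pe(3)$ with $d=(2,-1,-1)$. Then $X=\mathbb P^{2|4}$.

**(E3) Fibrations by odd lines.** Each case comes with an odd root $\alpha$.

* (a) $GL(m|n)$ with $d(\delta_{n-1})>d(\epsilon_1)>d(\delta_n)>d(\epsilon_2)$, omitting nonexistent terms; $\alpha=\epsilon_1-\delta_n$.
* (b) $SOSp(2|2n)$ with $d(\delta_1)>d(\epsilon_1)>d(\delta_2)$; $\alpha=\delta_1-\epsilon_1$.
* (c) $Pe(n)$ with $d_1+d_2>0>d_1+d_3$ and $d_2\le0$; $\alpha=\epsilon_1+\epsilon_2$.
* (d) $Pe(n)$ with $d_{n-2}+d_n>0>d_{n-1}+d_n$, and either $d_{n-1}=d_n$ or $d_{n-1}>0$; $\alpha=-\epsilon_{n-1}-\epsilon_n$.

**(E4) Symmetries of Cartan type.**

* (a) $GL(N|1)$, $N\ge3$, with $d(\epsilon_1)=d(\delta_1)>d(\epsilon_2)=d(\epsilon_N)$; or $SOSp(2|N)$, $N\ge4$, with $d(\epsilon_1)=d(\delta_1)>d(\delta_2)=0$.
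* (b) $Pe(3)$ with $d_1+d_3<0$ or $d_2\le0$.
* (c) $Pe(4)$ with $d_3=d_4<-d_1$, or with $d=(1,-1,-1,-1)$.

We call $X$ **standard** if it is not on this list.

### 1.4. Results

**Theorem A.** *If $X$ is standard, then $\mathfrak g$ is the unique minimal ideal of $\mathfrak v$, and*
$$\mathfrak v=\mathfrak g+\{D\in\operatorname{Der}\mathfrak g: D\mathfrak p\subset\mathfrak p\}.$$
*In particular, $\mathfrak v=\tilde{\mathfrak g}$ if $G\ne GL(2|2)$.*

Thus $Q(n)$, $D(2,1;a)$, $G(3)$ and $F(4)$ have no exceptions. For $SOSp(M|2n)$ with $M\ne2$, the only exceptions are the two that have classical counterparts.

**Theorem B.** *For $X$ on the list, $\mathfrak v$ is as follows.*

1. *In type E1, $X=\mathbb C^{0|r}\times F$ with $r=\dim\mathfrak g^{-1}$, and $\mathfrak v=W(r)\ltimes(\Lambda(r)\otimes\mathfrak v(F))$. Here $F=X_0$, except for $Pe(n)$ with $d_1>0>d_1+d_2$, where $\mathfrak v(F)=\mathfrak{gl}_n\ltimes S^2\mathbb C^n$.*
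2. *In type E2, $X$ is standard for the larger supergroup, so Theorem A applies.*
3. *In type E3, $\mathfrak p+\mathfrak g_\alpha$ defines a flag supermanifold $Y$ that is standard or of type E4, and*
$$\mathfrak v=\mathfrak v(Y)\ltimes H^0(X,\mathcal T_{X/Y}),\qquad H^0(X,\mathcal T_{X/Y})\ne0 .$$
4. *In types E4(a), (b) and (c), $\mathfrak v$ is $W(N)$, $W(3)$ and $\operatorname{Der}H(6)$, respectively.*

*In none of these cases is $\mathfrak g$ an ideal of $\mathfrak v$, except for $X=\mathbb C^{0|2}$, where $W(2)\cong\mathfrak{sl}(2|1)$.*

A **real structure** is an antilinear automorphism whose square is the identity, or the parity automorphism. We allow both kinds.

**Theorem C.** *Let $X=G/P$ and $X'=G'/P'$ be standard. Then $f\mapsto f_*|_{\mathfrak g}$ is a bijection from the isomorphisms $X\to X'$ to the isomorphisms $\mathfrak g\to\mathfrak g'$ taking $\mathfrak p$ to a $G'_0$-conjugate of $\mathfrak p'$. In particular,*
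$$\operatorname{Aut}X\cong\operatorname{Aut}(\mathfrak g)_{[\mathfrak p]},$$
*the stabilizer of the $G_0$-conjugacy class $[\mathfrak p]$.*

*The real structures of either kind on $X$ correspond bijectively to those of the same kind on $\mathfrak g$ that preserve $[\mathfrak p]$. Equivalence corresponds to conjugacy under $\operatorname{Aut}(\mathfrak g)_{[\mathfrak p]}$.*

The automorphisms and real forms of $\mathfrak g$ are known [K, S1, S2].

The proof has two steps. We first show that, outside E1–E3, the only simple submodule of $\mathfrak v$ is $\mathfrak g$. This forces $\mathfrak v$ to have a simple minimal ideal, which we then identify using Kac's classification. We use none of the computations listed in §1.1.

The first step combines the usual Borel–Weil argument with odd reflections. Onishchik studied the structure of $\mathfrak v$ for certain split supermanifolds in [O1]. The constructions for E4 build on the "curved Grassmannians" of [O2]. The product decomposition in E1 appears for $GL$ in [V1].

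## 2. Preliminaries

We use three published results.

**(F1)** [K] A finite-dimensional simple Lie superalgebra $\mathfrak s$ with $\mathfrak s_{\bar1}\neq0$ is one of the following:

* basic classical;
* $\mathfrak{psq}(N)$ or $\mathfrak{spe}(N)$, with $N\ge3$;
* of Cartan type: $W(N)$ with $N\ge3$, $S(N)$ or $\tilde S(N)$ with $N\ge4$, or $H(N)$ with $N\ge5$.

The basic ones have an even nondegenerate invariant form, and $\mathfrak{psq}(N)$ has an odd one. These forms are unique up to a scalar.

A Cartan type algebra has a filtration $\mathfrak s=\mathfrak s_{(-1)}\supset\mathfrak s_{(0)}\supset\cdots$, stable under even derivations. The associated graded algebra is $W(N)$, $S(N)$ or $H(N)$ with its standard grading.

We have $\operatorname{Der}\mathfrak g=\tilde{\mathfrak g}$, except that $\operatorname{Der}\mathfrak{psl}(2|2)=\mathfrak{sl}_2\ltimes\mathfrak{psl}(2|2)$. Also $\operatorname{Der}W(N)=W(N)$, and $\operatorname{Der}H(N)$ is spanned by all Hamiltonian fields and the Euler field.

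**(F2)** [K, C] Let $\mathfrak s$ be a nonabelian finite-dimensional Lie superalgebra with no nonzero proper ideal stable under all derivations. Then $\mathfrak s\cong\mathfrak s'\otimes\Lambda(r)$ with $\mathfrak s'$ simple.

**(F3)** [A, §3.3; D] A transitive Lie algebra $\mathfrak a$ of vector fields on an ordinary flag manifold $Z$ is semisimple and has as many simple factors as $\mathfrak v(Z)$. If $\mathfrak a$ is simple and different from $\mathfrak v(Z)$, then it is maximal in $\mathfrak v(Z)$, and the pair is one of
$$\mathfrak{sp}_{2l}\subset\mathfrak{sl}_{2l}\ \ (\text{with }Z=\mathbb P^{2l-1}),\qquad \mathfrak{so}_{2l-1}\subset\mathfrak{so}_{2l}\ \ (l\ge3),\qquad G_2\subset\mathfrak{so}_7 .$$

A **submodule** of $\mathfrak v$ means a subsuperspace stable under $\mathfrak g$ and $T$. Evaluation at $o$ is a $\tilde{\mathfrak p}$-equivariant map $\operatorname{ev}:\mathfrak v\to\mathfrak g/\mathfrak p$. We identify its target with $\mathfrak n$ as a $T$-module. A subscript $[j]$ denotes the sum of the weight spaces with $d=j$.

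**Lemma 1.**

1. *An $\mathfrak n$-invariant section of a homogeneous vector bundle on $X$ is determined by its value at $o$.*
2. *If $k=\max d(\Delta)$, then $\mathfrak v_{[k]}=\mathfrak g_{[k]}$.*
3. *The centralizer of $\mathfrak g$ in $\mathfrak v$ is zero.*
4. *For every finite-dimensional $\mathfrak g$-module $L$, evaluation gives $\operatorname{Hom}_{\mathfrak g}(L,\mathfrak v)=\operatorname{Hom}_{\mathfrak p}(L,\mathfrak g/\mathfrak p)$.*

*Proof.* (1) The orbit $\exp(\mathfrak n)\cdot o$ is open.

(2) The top $d$-component of $\mathfrak v$ commutes with $\mathfrak n$, so it embeds in $\mathfrak n$ by (1).

(3) This follows from (1), since no root vanishes on $\mathfrak t\cap\mathfrak g$.

(4) Write $X=\hat G/\hat P$, where $\hat G$ is the simply connected supergroup of $\mathfrak g$. Since $X_0$ is simply connected, $\hat P$ is connected. The statement is now Frobenius reciprocity. ∎

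**Lemma 2.** *Let $\mathfrak d\supset\mathfrak g$ be a finite-dimensional Lie superalgebra with a subalgebra $\mathfrak q$ such that $\mathfrak g+\mathfrak q=\mathfrak d$ and $\mathfrak g\cap\mathfrak q=\mathfrak p$. Then the inclusion $\mathfrak g\to\mathfrak v$ extends to a homomorphism $\mathfrak d\to\mathfrak v$.*

*Proof.* By Lemma 1(4), the projection $\mathfrak d\to\mathfrak d/\mathfrak q=\mathfrak g/\mathfrak p$ gives a $\mathfrak g$-linear map $\phi:\mathfrak d\to\mathfrak v$, which is the identity on $\mathfrak g$. Consider the $\mathfrak g$-linear map
$$c(a\otimes b)=\phi[a,b]-[\phi a,\phi b].$$
It vanishes if $a$ or $b$ lies in $\mathfrak g$. If $a,b\in\mathfrak q$, both terms vanish at $o$. Hence $\operatorname{ev}\circ\, c=0$, and $c=0$ by Lemma 1(4). ∎

## 3. The simple submodules of $\mathfrak v$

**Proposition 3.** *If $X$ is not of type E1, E2 or E3, then every nonzero submodule of $\mathfrak v$ contains $\mathfrak g$.*

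Assume that $X$ is not of type E1. Choose a generic $d'$ close to $d$ that satisfies the same ordering conventions, and call a root positive if $d'$ is positive on it. Roots of $\mathfrak n$ are positive, and negative roots belong to $\mathfrak p$. Let $\theta$ be the root that maximizes $d'$. "Dominant" always means dominant for $G_0$.

Let $L\subset\mathfrak v$ be a simple submodule. Let $u\in L$ be a homogeneous weight vector whose weight $\alpha$ maximizes $d'$. It is killed by all positive root spaces. By Lemma 1(1), $y=\operatorname{ev}(u)\neq0$, so

$$\alpha\text{ is a dominant root with }d(\alpha)>0 .$$

If $\alpha=\theta$, then $y\in\mathfrak n$ also commutes with $\mathfrak n$, so $u=y$ and $L=\mathfrak g$. It therefore suffices to show that **either $\alpha=\theta$, or $X$ is of type E2 or E3.**

For $Q(n)$, the only dominant root is $\theta$, and we are done. From now on in this section, $G\ne Q(n)$.

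### 3.1. Four rules

Root spaces are one-dimensional, spanned by vectors $e_\beta$. If $\alpha+\beta$ is a root, then $[e_\beta,e_\alpha]\neq0$. Put $h_\beta=[e_\beta,e_{-\beta}]$ when $-\beta$ is a root. For basic $\mathfrak g$, the number $\lambda(h_\beta)$ is a nonzero multiple of $(\lambda,\beta)$. For $Pe$ and $\beta=\pm(\epsilon_i+\epsilon_j)$, it is a nonzero multiple of $\lambda_i-\lambda_j$.

Let $W_\alpha$ be the stabilizer of $\alpha$ in the Weyl group of $G_0$. It preserves the line $\mathbb Cu$. Hence $e_\beta u=0$ whenever $\beta$ is $W_\alpha$-conjugate to a positive root. Moreover, if $x\in\mathfrak p$ kills $u$, evaluation gives $[x,y]\in\mathfrak p$. These observations give three rules.

* **(R1)** If $\beta>0$ and $\alpha+\beta$ is a root, then $d(\beta)>0$.
* **(R2)** If $\beta<0$ is $W_\alpha$-conjugate to a positive root and $\alpha+\beta$ is a root, then $d(\alpha+\beta)\le0$.
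* **(R3)** If $\alpha(h_\beta)\ne0$, then all roots in $W_\alpha\beta$ have the same sign.

Indeed, if (R3) failed, both $e_\beta$ and $e_{-\beta}$ would kill $u$. This rule holds for a highest weight vector of any finite-dimensional module.

The fourth rule is the standard rule for odd reflections [PS].

* **(R4)** Let $d'$ cross the wall of a positive odd root $\beta$ with $2\beta\notin\Delta$. The highest weight $\lambda$ of a finite-dimensional simple module changes to $\lambda-\beta$ if $-\beta\in\Delta$ and $\lambda(h_\beta)\ne0$. Otherwise it is unchanged.

Every highest weight obtained in this way must be dominant.

**Lemma 4.** *Let $G$ be $SOSp$ or $Pe$, and let $x_1,x_2$ be the two largest weights of $V$, in this order. Suppose that $2x_1\in\Delta$, $2x_2\notin\Delta$ and $\alpha=x_1+x_2$. Then $d(x_2)=0$, so $X$ is of type E2.*

*Proof.* One of the two summands $S^2V$, $\Lambda^2V$ of $V\otimes V$ is the adjoint module, up to parity. Let $E$ be the other one. Its highest weight is $x_1+x_2$; let $v$ be a vector of this weight. Up to parity, $L$ is a quotient of the module generated by $v$.

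Choose a weight $w\ne\pm x_1,\pm x_2$ of $V$ with $d'(w)\ge0$. Let $f_1,f_2,f_3\in\mathfrak p$ be root vectors of weights $x_2-x_1$, $w-x_2$, $w-x_1$. Then $f_1v$ is a nonzero multiple of the tensor square of a vector of weight $x_2$. Consequently $f_2f_1v$ spans the one-dimensional weight space $E_{x_2+w}$, and $f_3u=cf_2f_1u$ for some $c$.

Evaluate this relation at $o$. Since $2x_2\notin\Delta$, we have $[f_1,y]=0$, so $[f_3,y]\in\mathfrak p$. Thus $d(x_2+w)\le0$. As $d(x_2)\ge d(w)\ge0$, we get $d(x_2)=0$. ∎

### 3.2. The case $GL(m|n)$

Order the weights of $V$ as $x_1,\dots,x_{m+n}$ by decreasing $d'$. By dominance, $\alpha=x_i-x_j$, where $x_i$ is the first letter of its kind and $x_j$ is the last of its kind.

Suppose $\alpha\ne\theta$. Using duality and exchange of letters, we may assume $i>1$ and $x_i=\epsilon_1$. Then $x_1=\delta_1$. By (R3) for $\delta_1-\epsilon_1$, every $\delta$ other than $x_j$ precedes $\epsilon_1$.

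If $x_j=\epsilon_m$, then (R1) gives $d(\delta_n)>d(\epsilon_1)$, which is type E1. So $x_j=\delta_n$ and $n\ge2$. By (R3) for $\epsilon_2-\delta_n$ (if $m\ge2$), there are two possible orders.

* The order is $\delta_1,\dots,\delta_{n-1},\epsilon_1,\delta_n,\epsilon_2,\dots,\epsilon_m$. Then (R1) gives the condition of E3(a).
* The order is $\delta_1,\dots,\delta_{n-1},\epsilon_1,\dots,\epsilon_m,\delta_n$, with $m\ge2$. Reflections in $\delta_{n-1}-\epsilon_1$ and then $\delta_{n-1}-\epsilon_2$ give the highest weight $2\epsilon_1+\epsilon_2-2\delta_{n-1}-\delta_n$. It is not dominant, a contradiction.

### 3.3. The case $SOSp(M|2n)$

Order the letters $\epsilon_i,\delta_j$ as $x_1,x_2,\dots$ by decreasing $d'$. If $M=2$, we choose $d'$ with $x_1=\delta_1$; this is possible because $X$ is not of type E1. The positive dominant roots are among the following:

* $2\delta_1$, $\delta_1+\delta_2$, $\epsilon_1+\delta_1$ and $\epsilon_1+\epsilon_2$;
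* $\epsilon_1$ and $\delta_1$, if $M$ is odd;
* $\epsilon_1-\epsilon_2$, if $M=4$;
* $\delta_1-\epsilon_1$, if $M=2$.

We claim that the letters occurring in $\alpha$ come first. Suppose that a letter $x'$ not occurring in $\alpha$ precedes a letter $x$ that occurs. Then $x+x'>0>x-x'$. By (R3), no element of $W_\alpha$ fixes $x$ and negates $x'$. So $M$ is even and $x'$ is the only $\epsilon$ not occurring in $\alpha$. This leaves two cases.

* $M=2$, $\alpha=\delta_1+\delta_2$, and the order begins $\delta_1,\epsilon_1,\delta_2$. This violates (R3) for $\delta_1-\epsilon_1$.
* $M=4$, $\alpha=\epsilon_1+\delta_1$, and the order begins $\epsilon_1,\epsilon_2,\delta_1$. Reflections in $\epsilon_2-\delta_1$ and then $\epsilon_1-\delta_1$ give $3\delta_1-\epsilon_2$, which is not dominant.

This proves the claim. If $\alpha\ne\theta$, one of the following therefore holds.

* $\alpha=x_1$ and $M$ is odd. By (R2) for $-x_a$, we have $d(x_a)=d(x_1)$ for all $a\ge2$. This is E2.
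* $\alpha=x_1+x_2$ with $(x_1,x_2)=(\delta_1,\delta_2)$. By (R2) for $\delta_2-\delta_1$, we have $d(x_2)=0$. This is E2.
* $\alpha=x_1+x_2$ with $(x_1,x_2)=(\delta_1,\epsilon_1)$. Lemma 4 gives E2.
* $\alpha=\delta_1-\epsilon_1$ and $M=2$. Rule (R1) for $\epsilon_1-\delta_2$ gives E3(b).
* $\alpha=\epsilon_1-\epsilon_2$ and $M=4$. The roots $\epsilon_1+\delta_1>0$ and $\delta_1-\epsilon_2<0$ are $W_\alpha$-conjugate, contradicting (R3).

### 3.4. The case $Pe(n)$

Since $X$ is not of type E1, we have $d_1+d_2\ge0\ge d_n$. If $d_i<0$ and $|d_i|<|d_j|$ for all $j\ne i$, then replacing $d_i$ by $0$ does not change $P$. We normalize $d$ in this way. We then choose $d'$ so that, for $i\le j$, the root $\epsilon_i+\epsilon_j$ is positive exactly when $d_i+d_j\ge0$.

There are four dominant roots.

**(i) $\alpha=2\epsilon_1$.** By (R3) for $\epsilon_1+\epsilon_2$, the root $\epsilon_1+\epsilon_n$ is positive. So $\alpha=\theta$.

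**(ii) $\alpha=\epsilon_1+\epsilon_2$.** By (R2) for $\epsilon_2-\epsilon_1$, we have $d_2\le0$. By (R3), the roots $\epsilon_i+\epsilon_j$ with $i\le2<j$ have the same sign. If they are positive, then $d_2=\dots=d_n=0$, which is E2. If they are negative, then (R1) for $-\epsilon_1-\epsilon_3$ gives E3(c).

**(iii) $\alpha=-\epsilon_{n-1}-\epsilon_n$.** By (R3), the roots $\epsilon_i+\epsilon_j$ with $i\le n-2<j$ have the same sign. If they are negative, then $\alpha=\theta$.

If they are positive, (R1) gives $d_{n-2}+d_n>0$. Suppose $d_n<d_{n-1}\le0$. Then our normalization gives $d_{n-1}=0$, contradicting (R1) for $2\epsilon_{n-1}$. So the condition of E3(d) holds.

**(iv) $\alpha=\epsilon_1-\epsilon_n$.** By (R3), the roots $\epsilon_1+\epsilon_j$ with $1<j<n$ are positive, and the roots $\epsilon_j+\epsilon_n$ with $1<j<n$ have the same sign.

If the latter are positive, (R1) gives $d_{n-1}+d_n>0$. Our normalization then gives $d_n=0$, contradicting (R1) for $2\epsilon_n$. So they are negative, and the two largest weights of $V$ are $\epsilon_1$ and $-\epsilon_n$. If $-\epsilon_n$ is the larger, then $\alpha=\theta$. Otherwise Lemma 4 gives E2.

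### 3.5. The case $D(2,1;a)$

The roots are $\pm2\epsilon_i$ and $\pm\epsilon_1\pm\epsilon_2\pm\epsilon_3$. The $\epsilon_i$ are orthogonal. Their squares are nonzero, have sum zero, and are pairwise distinct because $\mathfrak g\not\cong\mathfrak{osp}(4|2)$. We may assume $d'(\epsilon_i)>0$.

If $\alpha=2\epsilon_1$, then (R3) gives $\epsilon_1-\epsilon_2-\epsilon_3>0$, so $\alpha=\theta$. The roots $2\epsilon_2$ and $2\epsilon_3$ are treated in the same way.

If $\alpha=\epsilon_1+\epsilon_2+\epsilon_3\ne\theta$, we may assume $\epsilon_1-\epsilon_2-\epsilon_3>0$. Reflection in this root gives $2\epsilon_2+2\epsilon_3$. Reflection in $\epsilon_1-\epsilon_2+\epsilon_3$ then gives $-\epsilon_1+3\epsilon_2+\epsilon_3$, which is not dominant.

### 3.6. The cases $G(3)$ and $F(4)$

Here $\mathfrak g_{\bar0}=\mathfrak{sl}_2\oplus\mathfrak a$, where $\mathfrak a$ is $G_2$ or $\mathfrak{so}_7$. Let $2\delta$ be the positive root of $\mathfrak{sl}_2$. The isotropic roots are $\pm\delta\pm s_i$, where $(s_i,s_i)=-(\delta,\delta)$ and $d'(s_1)>d'(s_2)>\dots>0$.

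* For $G_2$, the weights $s_1,s_2,s_3$ are the positive short roots, and $s_1=s_2+s_3$.
* For $\mathfrak{so}_7$, we have $s_1=\frac12(1,1,1)$, $s_2=\frac12(1,1,-1)$, $s_3=\frac12(1,-1,1)$ and $s_4=\pm\frac12(1,-1,-1)$.

Vary $d'(\delta)$, and let $\lambda_j$ be the highest weight of $L$ when exactly $j$ of the $s_i$ exceed $\delta$. By (R4), either both $\lambda_{j-1}$ and $\lambda_j$ are orthogonal to $\delta-s_j$ and they are equal, or neither is orthogonal and
$$\lambda_j=\lambda_{j-1}-\delta+s_j .$$
The root $\theta$ is $2\delta$ for $j=0$, $\delta+s_1$ for $j=1$, and $s_1+s_2$ for $j\ge2$. The remaining dominant roots are the short dominant root $\omega$ of $\mathfrak a$ and, for $G(3)$, the root $\delta$. We exclude every case in which some $\lambda_j$ is a dominant root other than $\theta$.

* If $\lambda_j=c\delta$ with $c\in\{1,2\}$ and $j\ge1$, then $\lambda_{j-1}=(c+1)\delta-s_j$ is not dominant.
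* If $\lambda_0$ is $\delta$ or $\delta+s_1$, then $\lambda_1$ is $s_1$ or $2s_1$. So $\lambda_2$ has negative $\delta$-coefficient.
* If $\lambda_j=s_1+s_2$ with $j\le1$, then $\lambda_{j+1}$ has negative $\delta$-coefficient.
* If $\lambda_j=\delta+s_1$ with $j\ge2$, then $\lambda_{j-1}=2\delta+s_1-s_j$. This is dominant only for $j=4$ and $s_4=\frac12(-1,1,1)$. In that case $\lambda_2=3\delta+s_2$ is not dominant.
* Suppose $\lambda_j=\omega$. No $s_i$ is orthogonal to $\omega$, so $j$ is maximal, since otherwise $\lambda_{j+1}$ has negative $\delta$-coefficient. Then $\lambda_{j-1}=\delta+\omega-s_j$ is dominant only for $j=4$ and $s_4=\frac12(1,-1,-1)$. In that case $\lambda_3=\delta+s_1$, which was just excluded.

This proves Proposition 3. ∎

## 4. The minimal ideal of $\mathfrak v$

**Proposition 5.** *Suppose that $X$ is not of type E1, E2 or E3. Then $\mathfrak v$ has a unique minimal ideal $\mathfrak s$. It is simple, and*
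$$\mathfrak g\subset\mathfrak s\subset\mathfrak v\subset\operatorname{Der}\mathfrak s .$$
*Either $\mathfrak s=\mathfrak g$, or $X$ is of type E4(a), (b) or (c) and $\mathfrak s$ is $W(N)$, $W(3)$ or $H(6)$, respectively.*

By Proposition 3, the ideal $\mathfrak s$ generated by $\mathfrak g$ lies in every nonzero ideal. By (F2), $\mathfrak s\cong\mathfrak s'\otimes\Lambda(r)$. The solvable radical of $\mathfrak s$ and the centralizer of $\mathfrak s$ are submodules not containing $\mathfrak g$, so both are zero. Thus $\mathfrak s$ is simple and $\mathfrak v\subset\operatorname{Der}\mathfrak s$.

Let $\mathfrak q\subset\mathfrak s$ be the isotropy subalgebra at $o$, so that $\mathfrak s/\mathfrak q\cong\mathfrak n$ as $T$-modules. Note that $\dim X_0>0$, since $X$ is not of type E1. We go through Kac's list.

### Case 1: $\mathfrak s$ is basic or $\mathfrak{psq}(N)$, and $G\ne Pe(n)$

The invariant form on $\mathfrak s$ is $T$-invariant. This is clear when all even derivations are inner. For $\mathfrak{psl}(N|N)$, the torus can only rescale the form, and it acts by inner automorphisms on the semisimple algebra $\mathfrak s_{\bar0}$, where the form is nonzero.

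Hence $\mathfrak g^\perp\subset\mathfrak s$ is a submodule. By Lemma 1(2), $\mathfrak g_{[k]}=\mathfrak s_{[k]}$. This space pairs nondegenerately with $\mathfrak s_{[-k]}$, which contains $\mathfrak g_{[-k]}\neq0$. So $\mathfrak g\not\subset\mathfrak g^\perp$. By Proposition 3, $\mathfrak g^\perp=0$, and $\mathfrak s=\mathfrak g$.

### Case 2: $\mathfrak s$ is basic or $\mathfrak{psq}(N)$, and $G=Pe(n)$

We show that this case does not occur. By (F3), $\mathfrak v(X_0)=\mathfrak{sl}_n$. So $\mathfrak s_{\bar0}$ is a sum of ideals $\mathfrak m\oplus\mathfrak m'$, where $\mathfrak m'$ acts trivially on $X_0$ and $\mathfrak g_{\bar0}$ projects isomorphically onto $\mathfrak m$. Since $\dim\mathfrak s_{\bar1}\ge n^2$, we have $\mathfrak s\ne\mathfrak{psq}(n)$. Thus $\mathfrak s$ is $\mathfrak{(p)sl}(n|N)$, or $n=4$ and $\mathfrak s=\mathfrak{osp}(6|2N)$.

Accordingly, $\mathfrak s_{\bar1}$ is $(U\otimes U')\oplus(U\otimes U')^*$ or $U\otimes U'$, where $U$ is a fundamental $\mathfrak m$-module and $U'$ is a simple $\mathfrak m'$-module. The subalgebra $\mathfrak q$ contains $\mathfrak m'$ and a Cartan subalgebra of $\mathfrak m$, but it does not contain $\mathfrak s_{\bar1}$. So we may assume
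$$\mathfrak q\cap(U\otimes U')=H\otimes U',\qquad H\subsetneq U .$$

Let $\mathcal N$ be the odd part of $\mathcal T_X|_{X_0}$. A $G_0$-highest vector in $H^0(X_0,\mathcal N)$ is determined by its value in $\mathfrak n_{\bar1}$. Therefore, as $\mathfrak g_{\bar0}$-modules,
$$H^0(X_0,\mathcal N)\subset S^2\mathbb C^n\oplus\Lambda^2\mathbb C^n\oplus\Lambda^2(\mathbb C^n)^*. \tag{1}$$
The kernel of $\mathfrak s_{\bar1}\to H^0(X_0,\mathcal N)$ is $\mathfrak s_{\bar0}$-stable, so $U\otimes U'$ embeds in (1).

The algebra $\mathfrak g_{\bar0}$ acts nontrivially on $U'$, because $\mathfrak s_{\bar1}\supset S^2\mathbb C^n$. Each nontrivial simple summand of $U'$ contributes to $U\otimes U'$ a highest weight that is a sum of two nonzero dominant weights. The only such weight in (1) is $2\epsilon_1$. Hence
$$U\cong\mathbb C^n,\qquad U'\cong\mathbb C^n\oplus(\text{trivial})^{r},$$
where $r=0$, or $r=1$ and $n=3$. In particular $\mathfrak s$ is not orthosymplectic. Since $U^*\not\cong\mathbb C^n$, the same argument shows that $(U\otimes U')^*\subset\mathfrak q$. So $\mathfrak n_{\bar1}\cong(U/H)\otimes U'$.

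The element $z$ commutes with $\mathfrak g_{\bar0}$ and with $\mathfrak m$. It therefore acts by a scalar on $U\otimes\mathbb C^n$, which contains $S^2\mathbb C^n\subset\mathfrak g$. So the $T$-weights of $U\otimes\mathbb C^n$ are the $\epsilon_i+\epsilon_j$. The weights of $\mathfrak n$ have multiplicity one, so $H$ is a hyperplane. As $H$ is $\mathfrak p_{\bar0}$-stable, $U/H$ has weight $\epsilon_1$. Thus $d_1+d_n>0$ and $\dim\mathfrak n_{\bar1}=n+r$.

Finally, $[H\otimes U',(U\otimes U')^*]\subset\mathfrak q$ shows that $\mathfrak q\cap\mathfrak m$ is the full stabilizer of $H$. So $d_2=\dots=d_n$. If $d_2>0$, then $X$ is of type E1. If $d_2=0$, it is of type E2. If $d_2<0$, then $r=\binom{n-1}2$, so $n=3$ and $X$ is again of type E2. Each possibility contradicts the hypothesis.

### Case 3: $\mathfrak s=\mathfrak{spe}(N)$

The algebra $\mathfrak s_{\bar0}=\mathfrak{sl}_N$ acts faithfully on $X_0$. By (F3), $\mathfrak g_{\bar0}$ is $\mathfrak{sl}_N$ or $\mathfrak{sp}_N$. So $\mathfrak g$ is $\mathfrak{spe}(N)$, $\mathfrak{psq}(N)$ or $\mathfrak{osp}(1|N)$. But $\mathfrak s_{\bar1}$ contains neither the adjoint $\mathfrak{sl}_N$-module nor the standard $\mathfrak{sp}_N$-module. Hence $\mathfrak g=\mathfrak s$.

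### Case 4: $\mathfrak s$ is of Cartan type

The algebra $\mathfrak s_{\bar0}$ acts on $X_0$ through its simple quotient $\mathfrak m$, which is $\mathfrak{sl}_N$ or $\mathfrak{so}_N$. The semisimple algebra $\mathfrak a=[\mathfrak g_{\bar0},\mathfrak g_{\bar0}]$ embeds in $\mathfrak m$ and is transitive. By (F3), it is simple. So $\mathfrak g$ is one of
$$\mathfrak{sl}(n|1),\quad\mathfrak{osp}(1|2n),\quad\mathfrak{osp}(2|2n),\quad\mathfrak{psq}(n),\quad\mathfrak{spe}(n).$$
By (F3) again, $(\mathfrak a,\mathfrak m)$ is $(\mathfrak{sl}_N,\mathfrak{sl}_N)$, $(\mathfrak{sp}_N,\mathfrak{sl}_N)$, $(\mathfrak{sp}_4,\mathfrak{so}_5)$, $(\mathfrak{sp}_4,\mathfrak{so}_6)$ or $(\mathfrak{sl}_4,\mathfrak{so}_6)$.

We have $\mathfrak g\not\subset\mathfrak s_{(0)}$, because $\mathfrak s_{(0)}/\mathfrak s_{(1)}$ is even and $\mathfrak s_{(1)}$ is nilpotent. So the $N$-dimensional module $U=\mathfrak s/\mathfrak s_{(0)}$ contains a nonzero $\mathfrak a$-module quotient of $\mathfrak g_{\bar1}$. This leaves the four possibilities (i)–(iv) below.

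**(i) $\mathfrak g=\mathfrak{osp}(1|N)$ or $\mathfrak{osp}(2|N)$, and $X_0=\mathbb P^{N-1}$.** Then $d(\delta_2)=0$. Excluding E1–E3 leaves only $\mathfrak{osp}(2|N)$ with $d(\epsilon_1)=d(\delta_1)$, which is E4(a). The centre of $\mathfrak g_{\bar0}$ acts on $U$ with nonzero trace, so $\mathfrak s=W(N)$.

In the other three cases, choose the sign of $z$ so that $\mathfrak g^{-1}\cong U$. Then $z$ acts by $i$ on $\mathfrak s_{(i)}/\mathfrak s_{(i+1)}$. Its eigenspaces identify $\mathfrak s$, $T$-equivariantly, with $\operatorname{gr}\mathfrak s\subset\operatorname{Der}\Lambda(U^*)$. We use two facts: $\mathfrak q$ contains every weight vector whose weight is not a root of $\mathfrak n$, and $\mathfrak q\cap U\neq0$ because $X$ is not of type E1.

**(ii) $\mathfrak g=\mathfrak{sl}(N|1)$.** As in (i), $\mathfrak s=W(N)$. Up to duality, $\partial_i$ has weight $\delta_1-\epsilon_i$. For distinct $i,j,l$, the weight of $\xi_i\xi_j\partial_l$ is not a root. Hence $\partial_i\in\mathfrak q$ implies $\xi_j\partial_l\in\mathfrak q$.

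Now $\partial_1\in\mathfrak q$, so $d(\epsilon_2)=d(\epsilon_N)$. Also $\partial_2\notin\mathfrak q$, since otherwise $X_0$ would be a point. Thus $d(\epsilon_1)\ge d(\delta_1)>d(\epsilon_2)$. Excluding E3 gives E4(a).

**(iii) $\mathfrak g=\mathfrak{spe}(3)$ and $\mathfrak s=W(3)$.** For $\{i,j,l\}=\{1,2,3\}$, the field $\partial_i$ has weight $-\epsilon_j-\epsilon_l$, and $\xi_j\xi_l\partial_i$ spans the weight space of $2\epsilon_i$.

If $d_1+d_3\ge0$, then $\partial_2\in\mathfrak q$. So $[\partial_2,\xi_1\xi_2\xi_3\partial_2]\in\mathfrak q$, which means $d_2\le0$. Thus $X$ is of type E4(b).

**(iv) $\mathfrak g=\mathfrak{spe}(4)$ and $\mathfrak s=H(6)$.** Let $\{i,j,k,l\}=\{1,2,3,4\}$ and $\sigma=\epsilon_1+\dots+\epsilon_4$. The space $U$ has a basis $a_{ij}$ of weights $-\epsilon_i-\epsilon_j$, and the quadratic form pairs $a_{ij}$ with $a_{kl}$. Using Hamiltonians, identify the degree $p-2$ part of $\mathfrak s$ with $\Lambda^pU$. Bracket with an element of $U$ is then contraction. The weight of a monomial of degree $p$ is the sum of the weights of its factors plus $(p-1)\sigma$.

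The monomial $a_{ki}a_{kj}a_{kl}$ has weight $\sigma-2\epsilon_k\notin\Delta$, so it lies in $\mathfrak q$. Its bracket with $a_{ij}$ is a nonzero vector of weight $\epsilon_l-\epsilon_k$. Hence
$$d_i+d_j\ge0\ \Longrightarrow\ d_k=d_l .$$
In particular $d_3=d_4$. If $d_1+d_3<0$, then $X$ is of type E4(c).

Otherwise $d_2=d_3=d_4$ and $a_{12},a_{13},a_{14}\in\mathfrak q$. Bracketing these with $\Lambda^4U\subset\mathfrak q$ shows that $\mathfrak q$ contains every cubic monomial other than $a_{23}a_{24}a_{34}$, which has weight $2\epsilon_1$. So $d_1+d_2\le0$, and $d$ is a positive multiple of $(1,-1,-1,-1)$. This is again E4(c).

This proves Proposition 5. ∎

**Proof of Theorem A.** By Proposition 5, $\mathfrak g$ is the unique minimal ideal and $\mathfrak v\subset\operatorname{Der}\mathfrak g$. Let $\mathfrak q$ now be the normalizer of $\mathfrak p$ in $\operatorname{Der}\mathfrak g$. Fields vanishing at $o$ lie in $\mathfrak q$, so $\mathfrak v\subset\mathfrak g+\mathfrak q$.

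Conversely, $\mathfrak q\cap\mathfrak g=\mathfrak p$, because no root vanishes on $\mathfrak t\cap\mathfrak g$. Lemma 2 gives a homomorphism $\mathfrak g+\mathfrak q\to\mathfrak v$. It is injective, since its kernel commutes with $\mathfrak g$. The last assertion of the theorem follows from (F1). ∎

## 5. The exceptions: proof of Theorem B

If $\mathfrak v$ has a nonzero submodule meeting $\mathfrak g$ trivially, then $\mathfrak g$ is not an ideal, by Lemma 1(3). We use this for E1 and E3.

When $\mathfrak g$ is graded by $z$, let $G^+\subset G$ be the subgroup with underlying group $G_0$ and odd part $\mathfrak g^1$. Then $G=\exp(\mathfrak g^{-1})\times G^+$ as a supermanifold. The action on $G/G^+$ gives a graded embedding $\tilde{\mathfrak g}\subset W(\dim\mathfrak g^{-1})$.

For $Pe(3)$ and $Pe(4)$, take $\mathfrak g^{-1}=\Lambda^2(\mathbb C^n)^*$. Then $\mathfrak g$ lies in the Cartan prolongation of $\mathfrak{sl}_3$ or $\mathfrak{so}_6$. So $\mathfrak{spe}(3)$ is the algebra of divergence-free fields in $W(3)$, and $\mathfrak{spe}(4)\subset H(6)$. The weights are as in §4.

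### 5.1. Type E1

Here $P\subset G^+$, so $X=\mathbb C^{0|r}\times F$ with $F=G^+/P$. We have $\mathfrak g^1\subset\mathfrak p$, and hence $F=X_0$, except for $Pe(n)$ with $d_1>0>d_1+d_2$.

In that case $F$ has odd dimension one, so it is split. Its odd tangent bundle is the line bundle $\mathcal L$ of weight $2\epsilon_1$. By Borel–Weil,
$$H^0(\mathcal L)=S^2\mathbb C^n,\qquad H^0(\mathcal L^{-1})=0,\qquad H^0(\mathcal T_{X_0}\otimes\mathcal L^{-1})=0 .$$
The even fields on $F$ are the infinitesimal automorphisms of $(X_0,\mathcal L)$, which form $\mathfrak{gl}_n$. This gives $\mathfrak v(F)$.

In all cases $F$ has only constant functions, and the formula for $\mathfrak v$ follows. If $F$ is not a point, then $\Lambda(r)\otimes\mathfrak v(F)$ is a nonzero ideal meeting $\mathfrak g$ trivially. If $F$ is a point, then $\mathfrak v=W(r)$ is simple, and it equals $\mathfrak g$ only for $r=2$.

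### 5.2. Type E2

It suffices to find a point of the stated space that is fixed by $\mathfrak p$ and whose tangent space is identified with $\mathfrak n$ by the action. The orbit map is then a covering of a simply connected space, hence an isomorphism.

* For $\mathbb P^{2n-1|M}$ and $\mathbb P^{n-1|n}$, take the line in $V$ of weight $-\delta_1$ or $-\epsilon_1$, respectively.
* For $GL(2|1)$, do the same using $\mathfrak{sl}(2|1)\cong\mathfrak{osp}(2|2)$.
* For $Pe(3)$, take the hyperplane in $\Lambda(3)/\mathbb C$ spanned by the monomials other than $\xi_2\xi_3$.
* For $SOSp(2m+1|2n)$, let $I\subset V$ be the maximal isotropic subspace fixed by $P$. Extend it to a maximal isotropic subspace $I\oplus\mathbb C$ of $V\oplus\mathbb C$. The tangent space there is $\Lambda^2(I\oplus\mathbb C)^*=\Lambda^2I^*\oplus I^*=\mathfrak n$.

Regard $X$ as a flag supermanifold of the larger supergroup, which we take to be $GL$ whenever $X$ is listed as a projective superspace. It is then not on the list. So the unique minimal ideal of $\mathfrak v$ is strictly larger than $\mathfrak g$.

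### 5.3. Type E4

Let $\mathfrak d=\bigoplus_{i\ge-1}\mathfrak d^i$ be $W(N)$, $W(3)$ or $\operatorname{Der}H(6)=\mathbb Cz\ltimes\Lambda^{\ge1}U$, according to the case. We construct a subalgebra $\mathfrak q$ as in Lemma 2. Every nonzero ideal of $\mathfrak d$ contains $\mathfrak g$, so $\mathfrak d$ then embeds in $\mathfrak v$. Thus $\mathfrak g$ is not an ideal, and Proposition 5 gives $\mathfrak v=\mathfrak d$.

For $a\in\mathfrak d^{-1}$ we have $(\operatorname{ad}a)^2=0$. In particular, $[a,\mathfrak d^1]$ annihilates $a$.

**Case (a).** Choose the sign of $z$ so that $\mathfrak g^1\subset\mathfrak p$ and $\mathfrak p\cap\mathfrak g^{-1}=\mathbb Ca$. Take
$$\mathfrak q=\mathbb Ca\oplus\operatorname{Stab}_{\mathfrak d^0}(\mathbb Ca)\oplus\mathfrak d^{\ge1}.$$
It has the required properties, since $G_0$ is transitive on the lines in $\mathfrak g^{-1}$.

**Cases (b) and (c) with $d_1+d_3<0$.** Here $\mathfrak p\cap\mathfrak g^{-1}=\mathbb Ca$, where $a$ has weight $-\epsilon_1-\epsilon_2$. The stabilizer of $\mathbb Ca$ in $\mathfrak d^0=\mathfrak{gl}_n$ contains $\tilde{\mathfrak p}_{\bar 0}$. Let $\rho$ be its projection onto the block $\mathfrak{pgl}_2$ with indices $1,2$. Since $d_3=d_n$, we have $\ker\rho\subset\tilde{\mathfrak p}$. Put
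$$K=\{B\in\mathfrak d^1:\rho[a,B]=0\},\qquad \mathfrak q=\tilde{\mathfrak p}+K+\mathfrak d^{\ge2}.$$
This is a subalgebra, because $K$ is $\tilde{\mathfrak p}_{\bar0}$-stable, $[a,K]\subset\tilde{\mathfrak p}$, and $[a,\mathfrak d^2]\subset K$.

The map $B\mapsto\rho[a,B]$ sends the root vectors of $2\epsilon_1$, $\epsilon_1+\epsilon_2$ and $2\epsilon_2$ to a basis of $\mathfrak{pgl}_2$. It kills the other root vectors of $\mathfrak g^1$, and these lie in $\mathfrak p$. Hence $\mathfrak q+\mathfrak g=\mathfrak d$ and $\mathfrak q\cap\mathfrak g=\mathfrak p$.

**Case (b) with $d_1+d_3\ge0$.** Then $d_2\le0$, and $d_3<0$ because $X$ is not of type E2. So $\tilde{\mathfrak p}$ lies in the parabolic subalgebra $\tilde{\mathfrak p}'$ defined by $(1,-1,-1)$, and contains its nilradical.

Let $\mathfrak r\subset W(3)$ consist of the fields tangent to $\{\xi_1=0\}$. It has the complement $\Lambda(\xi_2,\xi_3)\partial_1$, which is the subalgebra $\mathfrak n$ for $(1,-1,-1)$. Thus $\mathfrak r+\tilde{\mathfrak g}=W(3)$ and $\mathfrak r\cap\tilde{\mathfrak g}=\tilde{\mathfrak p}'$.

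Restriction $\rho:\mathfrak r\to W(2)$ maps $\mathfrak t$ onto a Cartan subalgebra, and it is nonzero on the six root spaces of the Levi subalgebra of $\tilde{\mathfrak p}'$. So $\rho|_{\tilde{\mathfrak p}'}$ is surjective, and its kernel lies in $\tilde{\mathfrak p}$. Take $\mathfrak q=\tilde{\mathfrak p}+\ker\rho$.

**Case (c) with $d=(1,-1,-1,-1)$.** Let $I\subset\Lambda U$ be the ideal generated by $a_{12},a_{13},a_{14}$. These vectors span an isotropic subspace, so $I$ is closed under the Poisson bracket. The nonconstant monomials in $a_{23},a_{24},a_{34}$ span $\mathfrak n$. Take $\mathfrak q=\mathbb Cz+I$.

### 5.4. Type E3

Modify $d$ as follows. In (a), set $d(\epsilon_1)=d(\delta_n)$. In (b), set $d(\epsilon_1)=d(\delta_1)$. In (c), set $d_2=-d_1$. In (d), set $d_{n-1}=d_n=0$ if these were equal, and set $d_{n-1}=-d_n$ otherwise.

The new parabolic subalgebra is $\mathfrak p_Y=\mathfrak p+\mathfrak g_\alpha$. It defines a fibration $\pi:X\to Y$ with fibre $\mathbb C^{0|1}$. Comparison with the list shows that $Y$ is not of type E1–E3, and that $Y$ is standard in case (d). Choose the sign of $z$ so that $\alpha(z)=1$, and choose $d'$ close to the original $d$.

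**Step 1: there are nonzero vertical fields.** Let $L_0$ be the simple $G_0$-module with highest weight $\alpha$. Let $L$ be the simple quotient of the finite-dimensional module induced from $L_0$, with $\mathfrak g^{-1}$ acting trivially on $L_0$. For $t\ll0$, its highest weight with respect to $d'+tz$ is $\alpha$.

As $t$ increases to $0$, the only walls crossed are that of $\alpha$ and, for $Pe$, those of some roots $2\epsilon_i$. Since $\alpha(h_\alpha)=0$, rule (R4) shows that $L$ has highest weight $\alpha$ with respect to $d'$.

The top $d$-component of $L$ is a $\tilde{\mathfrak p}$-quotient of $L$. It is the simple module of highest weight $\alpha$ over the Levi subalgebra. Up to parity, it is therefore the line $\mathfrak p_Y/\mathfrak p$. By Lemma 1(4), $L$ embeds in $H^0(X,\mathcal T_{X/Y})$. This submodule meets $\mathfrak g$ trivially, so $\mathfrak g$ is not an ideal.

**Step 2: every field descends to $Y$.** The obstruction to descent is a section of $\mathcal T_Y\otimes\mathcal M$, where $\mathcal M=\pi_*\mathcal O_X/\mathcal O_Y$ is a homogeneous line bundle of weight $-\alpha$. We show that there are no nonzero sections.

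Otherwise, take a highest vector $u$ in a simple submodule of the space of sections. By Lemma 1(1), its value at the base point is a nonzero multiple of $e_\beta\otimes1$, where $\beta$ is a root of $\mathfrak n_Y$ and $\beta-\alpha$ is dominant.

Let $\gamma$ be a simple root of $G_0$ with $\langle\alpha,\gamma^\vee\rangle=1$. Then $e_{-\gamma}^{\langle\beta,\gamma^\vee\rangle}u=0$. Evaluating this relation shows that $s_\gamma\beta$ is not a root of $\mathfrak n_Y$. Up to the symmetries of $GL$, and with E2 excluded, the roots $\beta\ne\alpha$ with $\beta-\alpha$ dominant are the following.

| Case | $\beta$ | $s_\gamma\beta$ |
|---|---|---|
| (a), $m=n=2$ | $\delta_1-\epsilon_2$ | $\delta_1-\epsilon_1$ |
| (b) | $\delta_1+\epsilon_1$ | $\delta_2+\epsilon_1$ |
| (c), $n=3$ | $\epsilon_1-\epsilon_3$ | $\epsilon_1-\epsilon_2$ |
| (c), $n=4$ | $-\epsilon_3-\epsilon_4$ | $-\epsilon_2-\epsilon_4$ |
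| (d), $n=3$, $d_2>0$ | $2\epsilon_1$ or $\epsilon_1-\epsilon_3$ | $2\epsilon_2$ or $\epsilon_2-\epsilon_3$ |
| (d), $n=4$ | $\epsilon_1+\epsilon_2$ | $\epsilon_1+\epsilon_3$ |
| (a), $n=1$, $m\ge3$ | $\epsilon_1-\epsilon_m$ | not used |
| (b) | $2\delta_1$ | not used |

In the first six rows, $s_\gamma\beta$ is a root of $\mathfrak n_Y$, a contradiction.

In the seventh row, $u$ has weight $\delta_1-\epsilon_m$. This violates (R3), since $\epsilon_1-\delta_1>0>\epsilon_2-\delta_1$.

In the last row, $u$ has weight $\delta_1+\epsilon_1$. So it generates a subquotient of $V\otimes V$, as in Lemma 4. The $\mathfrak p_Y$-submodule of $\mathfrak g/\mathfrak p_Y$ generated by $e_{2\delta_1}$ contains $e_{\epsilon_1+\delta_2}$. Hence $\epsilon_1+\delta_2-\alpha=2\epsilon_1+\delta_2-\delta_1$ would be a weight of $V\otimes V$, which is false.

We obtain an exact sequence $0\to H^0(X,\mathcal T_{X/Y})\to\mathfrak v\to\mathfrak v(Y)$.

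**Step 3: the last map is split surjective.** This is clear if $\mathfrak v(Y)=\tilde{\mathfrak g}$. Otherwise $Y$ is of type E4 or $G=GL(2|2)$. Then $\mathfrak d=\mathfrak v(Y)$ is graded by $z$ in degrees $\ge-1$. For $GL(2|2)$ this follows from Theorem A: the outer derivation of degree $-2$ maps $\mathfrak g^1\subset\mathfrak p_Y$ onto $\mathfrak g^{-1}$, so it does not preserve $\mathfrak p_Y$.

The isotropy subalgebra $\mathfrak r\subset\mathfrak d$ of the base point of $Y$ has $\mathfrak r^{-1}=\mathbb Ca$, where $a=e_{-\alpha}$. Choose a character $\chi$ of $\mathfrak r^0$ with $\chi(h_\alpha)\ne0$. For E4(a), take the trace on $\mathfrak g^{-1}$. For $Pe$, take $\epsilon_1$. For $GL(2|2)$, such a character exists because $\mathfrak r^0$ is a Borel subalgebra.

Define $\mathfrak q\subset\mathfrak r$ by replacing $\mathfrak r^1$ with $\{B\in\mathfrak r^1:\chi[a,B]=0\}$. This subspace is $\mathfrak r^0$-stable and contains $[a,\mathfrak r^2]$, so $\mathfrak q$ is a subalgebra. It is complementary to $\mathfrak g_\alpha$ in $\mathfrak r$ and contains $\mathfrak p$. Lemma 2 gives a homomorphism $\mathfrak d\to\mathfrak v$. The composite $\mathfrak d\to\mathfrak v\to\mathfrak d$ is the identity on $\mathfrak g$, so it is injective, and hence bijective.

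This proves Theorem B. ∎

## 6. Automorphisms and real structures

**Proof of Theorem C.** An isomorphism $f:X\to X'$ induces an isomorphism $\mathfrak v(X)\to\mathfrak v(X')$. By Theorem A, it maps $\mathfrak g$ onto $\mathfrak g'$. It takes $\mathfrak p$ to the isotropy subalgebra at $f(o)$, which is a conjugate of $\mathfrak p'$.

For injectivity, suppose that an automorphism $f$ acts trivially on $\mathfrak g$. Distinct points of $X_0$ have distinct isotropy subalgebras, because parabolic subgroups of $G_0$ are self-normalizing. So $f$ fixes every point $x\in X_0$. For a germ $\phi$ at $x$ and any $D$ in the enveloping algebra of $\mathfrak g$,
$$(Df^*\phi)(x)=(f^*D\phi)(x)=(D\phi)(x).$$
By transitivity, $f^*\phi$ and $\phi$ have the same Taylor series. So $f=\operatorname{id}$.

For surjectivity, let $\varphi:\mathfrak g\to\mathfrak g'$ take $\mathfrak p$ to the isotropy subalgebra of a point $x'$. It integrates to an isomorphism of simply connected supergroups. The stabilizers of $o$ and $x'$ are connected, so they correspond under this isomorphism. This gives an isomorphism $X\to X'$ inducing $\varphi$.

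The complex conjugate supermanifold $\overline X$ is the flag supermanifold of $(\overline{\mathfrak g},\overline{\mathfrak p})$, and it is standard. Applying the bijection to $X$ and $\overline X$ identifies the antilinear automorphisms of $X$ with those of $\mathfrak g$ that preserve $[\mathfrak p]$. This identification respects composition and takes the parity automorphism to the parity automorphism. The assertions about real structures follow. ∎

**Example.** We have $\operatorname{Aut}\mathfrak{psq}(n)=PGL_n\rtimes\langle\Theta\rangle$, where $\Theta$ acts on the even part by $A\mapsto-A^t$ and $\Theta^2$ is the parity automorphism [S1]. Let $X$ be any supermanifold of $\Pi$-symmetric flags with $n\ge3$, whose successive quotients have dimensions $n_1|n_1,\dots,n_r|n_r$. The automorphism $\Theta$ reverses this sequence, so Theorem C gives
$$\operatorname{Aut}X=\begin{cases}PGL_n\rtimes\mathbb Z/4&\text{if }(n_1,\dots,n_r)=(n_r,\dots,n_1),\\ PGL_n\times\mathbb Z/2&\text{otherwise.}\end{cases}$$
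The case $r=2$ is the automorphism theorem of [VB] for $n\ge3$.
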